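\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bCx}{\bC^{\times}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scU}{\mathcal{U}}
\newcommand{\scV}{\mathcal{V}}
\newcommand{\Mtilde}{\widetilde{\scM}}
\newcommand{\Mind}{\scM^{\mathrm{ind}}}
\newcommand{\Qtilde}{\widetilde{Q}}
\newcommand{\Qhat}{\widehat{Q}}
\newcommand{\Vhat}{\widehat{V}}
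\newcommand{\ep}{\varepsilon}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\module}{\operatorname{mod}}

\title[Crepant resolutions as moduli spaces]
{On arbitrary crepant resolutions as moduli spaces
associated with dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A dimer model is a bipartite graph drawn on a real two-torus.
It determines a quiver with relations, and also a lattice polygon
whose cone defines a three-dimensional Gorenstein toric singularity $X$.
The basic example is the McKay quiver of a finite abelian subgroup
$A \subset SL(3, \bC)$, for which $X = \bC^3/A$.
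Ishii and Ueda \cite[Theorem 6.4]{IU08} proved that
if the dimer model is non-degenerate and $\theta$ is generic,
then the moduli space $\scM_\theta$ of $\theta$-stable representations
with dimension vector $(1, \dots, 1)$ is a crepant resolution of $X$.
Conversely, every \emph{projective} crepant resolution is of this form
for McKay quivers \cite{CI}, and more generally for
\emph{consistent} dimer models \cite{IU15, IU16}.
A non-projective resolution cannot be one of the $\scM_\theta$,
and for these only examples and conditional results seem to be known.
Logvinenko \cite{Log} realized one such resolution as a fine moduli space.
Yamagishi \cite{Yam} showed that a crepant resolution
of an abelian quotient singularity is the normalization
of a fine moduli space, provided that it carries a natural family
of indecomposable representations.
\v{S}penko and Van den Bergh \cite[\S 1 and Appendix C]{SV}
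treated further examples, and left open whether the algebra
of a consistent dimer model is the endomorphism algebra
of a tilting bundle on every crepant resolution.

In this note, we remove the hypotheses of non-degeneracy,
consistency and projectivity.
We assume only that the dimer model has a perfect matching,
which is needed for the polygon to be non-empty.
We show that \emph{every crepant resolution of $X$, projective or not,
is a fine moduli space of representations
whose tautological bundle is a tilting bundle},
and that the spaces $\scM_\theta$ for generic $\theta$
are exactly the projective crepant resolutions.
For a consistent dimer model, the endomorphism algebra of this bundle
is the path algebra with relations, which answers the question of \cite{SV}.
We also show that every crepant partial resolution is a good quotient
of an open subset of the main component of the space of representations,
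and that it comes from a stability parameter
if and only if it is projective (see Theorem \ref{th:main}).

For the proof, we choose an extremal perfect matching
at each corner of the polygon,
and extend their height functions to the other lattice points
as least integer-valued superharmonic functions.
The Laplacian is given by barycentric weights as in \cite{Flo}.
It need not be symmetric, and this is why projectivity is not needed.
Taking the least superharmonic function is borrowed from
the least action principle for sandpiles \cite{FLP}.
The closest earlier construction is the convex induction of \cite{SV},
in which lattice points are treated one at a time.
The properties of corner matchings in \S \ref{sc:corner}
are well known for consistent dimer models \cite{Bro, Gul},
and \cite{BIU} gives a way to reduce a dimer model to a consistent one,
which we do not use.
The result of \S \ref{sc:convex} is a tropical analogue of a theorem
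of Kenyon and Okounkov \cite{KO}.
Its proof is modeled on the inverse spectral transform of Fock \cite{Fock}
for minimal graphs, which has been tropicalized by George \cite{Geo}.

\section{Dimer models and height functions} \label{sc:def}

Let $T = \bR^2/\bZ^2$ with its standard orientation.
A \emph{dimer model} $G = (B, W, E)$ is a finite bipartite graph
embedded in $T$ whose faces are open discs.
The elements of $B$ and $W$ are the black and white \emph{nodes}.
The dual graph is a quiver $Q$, whose set $V$ of vertices is the set of faces.
Each edge $e$ is crossed by one arrow, also written $e : s(e) \to t(e)$,
which has the white end of $e$ on its right.
The arrows around a node form its \emph{small cycle},
which is counterclockwise for a black node and clockwise for a white one.
Let $\mathsf{p}_+(e)$ and $\mathsf{p}_-(e)$ be the paths
which complete $e$ to the small cycles of its two ends.
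We write $\Gamma$ for $Q$ with the relations
$\mathsf{p}_+(e) = \mathsf{p}_-(e)$, and $\bC\Gamma$ for its path algebra.
For $Z \subset E$, the quiver $Q \setminus Z$ is obtained
by deleting the arrows in $Z$.

A \emph{perfect matching} is a set of edges
which covers each node exactly once.
\emph{Throughout this note, $G$ is a dimer model
with at least one perfect matching.}
We do not assume that $G$ is non-degenerate,
i.e., that every edge lies in a perfect matching.

Let $\Lambda$ be the quotient of $\bZ^E$
obtained by identifying all the small cycles with each other,
and let $\omega \in \Lambda$ be their common class.
Define $\partial : \Lambda \to \bZ^V$ by $\partial e = t(e) - s(e)$,
and put $M = \ker \partial$ and $N = \Hom(M, \bZ)$.
Then $M/\bZ\omega = H_1(T, \bZ) = \bZ^2$,
and we write $\bar m \in \bZ^2$ for the image of $m \in M$.
Counting the arrows in a perfect matching $D$ gives a homomorphism
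$\chi_D : \Lambda \to \bZ$ with $\chi_D(\omega) = 1$.
Hence $M \cong \bZ^3$, and $\Lambda$ is free.
The \emph{slope} $n_D = \chi_D|_M$ of $D$ is a lattice point of the plane
$H = \{ n \in N_\bR \mid n(\omega) = 1 \}$.
We regard $m \in M$ as an affine function on $H$,
and identify the vectors parallel to $H$ with $\bR^2$
so that $m(q) - m(p) = \bar m \cdot (q - p)$.
Let $\Delta \subset H$ be the convex hull of all the slopes, and put
$$
 P = \Delta \cap N, \qquad
 X = \Spec \bC[\{ m \in M \mid m \ge 0 \text{ on } \Delta \}].
$$
Up to sign and translation, $\Delta$ is the Newton polygon
of the characteristic polynomial of $G$,
so that $X$ is the variety considered in \cite{IU08}.

A \emph{cycle} in $G$ will mean a simple closed curve made of edges.
The symmetric difference $D \ominus D'$ of two perfect matchings
is a disjoint union of cycles.
If edges are oriented from black to white, then $D - D'$ has a class
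$z \in H_1(T, \bZ)$, and $\chi_D(m) - \chi_{D'}(m)$
is the intersection number $\det(z, \bar m)$. Thus
\begin{equation} \label{eq:rotation}
 n_D - n_{D'} = Jz,
\end{equation}
where $J$ is the counterclockwise rotation by a right angle.

Fix $v_0 \in V$.
Let $\Vhat$ be the set of $x \in \Lambda$
such that $\partial x = v - v_0$ for some $v \in V$,
in which case $x$ is called a lift of $v$.
It is the vertex set of a quiver $\Qhat$,
which has an arrow $x \to x + e$ whenever $x$ lifts $s(e)$.
One has $\Qhat/M = Q$, and $\Qtilde = \Qhat/\bZ\omega$
is the pull-back of $Q$ to $\bR^2$.
A \emph{height function of slope} $p \in H \cap N$
is a map $h : \Vhat \to \bZ$ which does not decrease along arrows
and satisfies $h(x + m) = h(x) + m(p)$ for $m \in M$.
Its increments along a small cycle add up to one,
so that the arrows along which it increases
form a perfect matching of slope $p$.
Conversely, $\chi_D|_{\Vhat}$ is a height function for any perfect matching $D$.

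A node is \emph{trivalent} for a triple $(D_1, D_2, D_3)$ of perfect matchings
if their edges at this node are distinct.
It is then \emph{positive} if these edges are in counterclockwise order,
and \emph{negative} otherwise.
The following is the usual local formula for the intersection pairing
(cf.\ \cite{GK}).

\begin{lmm} \label{lm:area}
The number of positive nodes minus the number of negative nodes is
$2 \det(n_{D_2} - n_{D_1}, n_{D_3} - n_{D_1})$.
\end{lmm}

\begin{proof}
The map $(\chi_{D_2} - \chi_{D_1}, \chi_{D_3} - \chi_{D_1})$
is defined on the vertices of $\Qtilde$.
Extend it equivariantly to a map $\bR^2 \to \bR^2$ which is linear on arrows.
The determinant in question is the degree of the induced map
$T \to \bR^2/\bZ^2$, which is the sum of the signed areas
of the images of the $2$-cells of $Q$.
The counterclockwise boundary of the cell around a positive node
is mapped to the triangle with successive sides $(-1,-1)$, $(1,0)$, $(0,1)$,
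or their negatives. Its area is $1/2$.
Similarly, a negative node contributes $-1/2$,
and the other nodes contribute zero.
\end{proof}

\section{Moduli spaces of indecomposable representations} \label{sc:moduli}

Let $\Mtilde \subset \bC^E$ be the scheme of representations
$\Psi = (\psi(e))_{e \in E}$ of $\Gamma$ with dimension vector $(1, \dots, 1)$,
on which $\scG = (\bCx)^V/\bCx$ acts.
The \emph{zero set} of $\Psi$ is $Z(\Psi) = \{ e \mid \psi(e) = 0 \}$,
and $\Psi$ is indecomposable if and only if
$Q \setminus Z(\Psi)$ is connected.
The open subscheme where the arrows of a given spanning tree are non-zero
is the product of $\scG$ and the slice where they are equal to one.
These slices glue to a scheme $\Mind$, not separated in general,
which represents the functor of families of indecomposable representations
up to tensoring by a line bundle.
By a \emph{fine moduli space} we mean an open subscheme of $\Mind$.
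The direct sum of the line bundles in its universal family
is the \emph{tautological bundle}.

The representations with empty zero set form the torus $\Spec \bC[\Lambda]$,
whose quotient by $\scG$ is $\bT = \Spec \bC[M]$.
Its closure is the \emph{main component}
$\scV = \Spec \bC[\Lambda^+]$ of $\Mtilde$,
where $\Lambda^+$ is the monoid generated by the arrows.

\begin{lmm} \label{lm:normal}
One has $\Lambda^+ = \{ \lambda \in \Lambda \mid \chi_D(\lambda) \ge 0
\text{ for every perfect matching } D \}$.
\end{lmm}

\begin{proof}
Represent an element of the right hand side by $\kappa \in \bZ^E$.
By Egerv\'ary's theorem \cite[Chapter 17]{Sch},
there are integers $y_n$ indexed by the nodes such that
$y_b + y_w \le \kappa(e)$ for every edge $e$ with ends $b$ and $w$,
and $\sum_n y_n = \min_D \chi_D(\kappa)$.
The class of $\kappa$ is then
$\sum_e (\kappa(e) - y_b - y_w) e + (\sum_n y_n) \omega \in \Lambda^+$.
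The other inclusion is clear.
\end{proof}

Thus $\scV$ is a normal toric variety,
and the zero set of any of its points
is a union of perfect matchings.
For $Z \subset E$, let $\scV_Z \subset \scV$ be the affine open subset
where $Z(\Psi) \subset Z$.
By inverting $\sum_{e \notin Z} e$ in Lemma \ref{lm:normal}, we obtain
\begin{equation} \label{eq:VZ}
 \scV_Z /\!\!/ \scG = \Spec \bC[\{ m \in M \mid m(n_D) \ge 0
  \text{ for all } D \subset Z \}].
\end{equation}
The next proposition is a variant of the local computation
in \cite[\S 4]{IU08}, applied to all points and not only to the fixed ones.

\begin{prp} \label{pr:smooth}
Let $Z$ be the zero set of an indecomposable representation.
Then $Z$ is the union of $k \le 3$ perfect matchings
whose slopes form part of a basis of $N$.
The open subscheme $U_Z \subset \Mind$ where $Z(\Psi) \subset Z$
is the affine toric variety $\bC^k \times (\bCx)^{3-k}$
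of the cone spanned by these slopes.
In particular, $\Mind$ is smooth and irreducible,
and $\Mtilde$ coincides with $\scV$ along the indecomposable locus.
\end{prp}

\begin{proof}
We may assume $Z \ne \emptyset$.
All small cycles take the same value, so that $Z$ covers every node.
By the relation for $e \in Z$, one end of $e$ is univalent in $Z$
if and only if the other is.
Hence $Z$ is the disjoint union of isolated edges
and a graph $\delta$ without univalent nodes.
Since $G$ has a perfect matching,
$\delta$ has equally many black and white nodes.

As $Q \setminus Z$ is connected,
$H_1(\delta, \bZ) \to H_1(T, \bZ)$ is injective.
Disjoint cycles on a torus have linearly dependent classes,
so $\delta$ contains no two disjoint cycles.
Therefore $\delta$ is empty, a cycle,
or a connected graph with first Betti number two.
In the last case there is one more edge than there are nodes,
so that one node of each color is trivalent and the rest are bivalent.
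Then $\delta$ consists of three paths of odd length
joining the two trivalent nodes.
Put $k = 1, 2, 3$ in the three cases respectively.
Then $T \setminus \delta$ is a torus, an annulus or a disc,
and $H_1(T \setminus \delta, \bZ) \cong \bZ^{3-k}$.
Choose a node with $k$ edges $e_1, \dots, e_k$ in $Z$.
There is a unique perfect matching $D_i \subset Z$ containing $e_i$,
and $Z = D_1 \cup \dots \cup D_k$.

Identify $U_Z$ with the locus where the arrows of a spanning tree
of $Q \setminus Z$ are equal to one.
The arrows outside $Z$ are units on $U_Z$.
The relations for the isolated edges show that the group they generate
is a quotient of $H_1(T \setminus \delta, \bZ)$.
The relations for the edges of $\delta$, applied one after another along $\delta$,
express every edge of $\delta$ as such a unit times
a monomial in $\psi(e_1), \dots, \psi(e_k)$.
An isolated edge is such a unit times $\psi(e_1) \cdots \psi(e_k)$,
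since all small cycles are equal.
This gives a closed immersion $U_Z \to \bC^k \times (\bCx)^{3-k}$,
which is an isomorphism because $U_Z$ contains
the three-dimensional torus $\bT$ as an open subscheme.
The coordinates are characters of $\bT$, and hence form a basis of $M$.
The first $k$ members of the dual basis are $n_{D_1}, \dots, n_{D_k}$.
\end{proof}

A \emph{crepant model} of $X$ is a normal variety $Y$
with a proper birational morphism $\pi : Y \to X$ such that $K_Y = \pi^* K_X$.
It is a \emph{crepant resolution} if it is smooth.
Isomorphisms and projectivity of crepant models are understood over $X$.
A \emph{subdivision} $\scS$ of $\Delta$ is a polyhedral subdivision
with vertices in $P$.
The cones over its cells define a toric crepant model $Y_\scS$.
It is smooth if and only if $\scS$ is a unimodular triangulation,
and projective if and only if the maximal cells of $\scS$
are the domains of linearity of a convex function \cite{CLS}.
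We recall why there are no other models.

\begin{lmm} \label{lm:toric}
Every crepant model $Y$ of $X$ is of the form $Y_\scS$.
\end{lmm}

\begin{proof}
Let $Y_0$ be a toric crepant resolution.
A prime divisor on $Y$ has discrepancy zero over the smooth variety $Y_0$,
and hence is not exceptional over it.
So the vector fields generating the action of $\bT$
are regular in codimension one on $Y$, and therefore everywhere.
They are complete since $\pi$ is proper, and they integrate
to a holomorphic action $\bT \times Y \to Y$ lifting the action on $X$.
This map is also rational, so it is a morphism by Zariski's main theorem.
Thus $Y$ is toric, and crepancy says that
the primitive generators of its rays lie on $H$.
\end{proof}

Let $\theta \in \bZ^V$ satisfy $\sum_v \theta(v) = 0$.
A representation is \emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable})
if the sum of $\theta$ over the support of any non-zero proper subrepresentation
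is positive (resp.\ non-negative),
and $\theta$ is \emph{generic} if the two notions agree.
The stable representations form an open subscheme $\scM_\theta \subset \Mind$.
It is open in the GIT quotient $\overline{\scM_\theta}$ of $\Mtilde$,
and equal to it for generic $\theta$ \cite{King}.
The closure of $\bT$ in $\overline{\scM_\theta}$ is
$$
 X_\theta = \Proj \bigoplus_{j \ge 0}
  \bC[\{ \lambda \in \Lambda^+ \mid \partial \lambda = j \theta \}].
$$
For $\kappa \in \bR^E$, put $\kappa(D) = \sum_{e \in D} \kappa(e)$,
and let $\varphi_\kappa$ be the largest convex function on $\Delta$
such that $\varphi_\kappa(n_D) \le \kappa(D)$ for all $D$.
Since $Q$ is connected, every $\theta$ is $\partial \kappa$
for some $\kappa \in \bZ^E$.

\begin{prp} \label{pr:git}
If $\theta = \partial \kappa$, then $X_\theta = Y_\scS$,
where $\scS$ is given by the domains of linearity of $\varphi_\kappa$.
If $\theta$ is generic, then $\scM_\theta = X_\theta$
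is a crepant resolution of $X$.
\end{prp}

\begin{proof}
By Lemma \ref{lm:normal}, the monomials of degree $j$ are the $j\kappa + m$
with $m(n_D) + j\kappa(D) \ge 0$ for all $D$.
Hence $X_\theta$ is the toric variety of the polyhedron
$\{ m \in M_\bR \mid m + \varphi_\kappa \ge 0 \}$,
whose normal fan consists of the cones over the cells of $\scS$.
For generic $\theta$, the scheme $\overline{\scM_\theta} = \scM_\theta$
is smooth and irreducible by Proposition \ref{pr:smooth}.
\end{proof}

\section{Perfect matchings at the corners} \label{sc:corner}

From here through Lemma \ref{lm:faces}, we assume $\dim \Delta = 2$.
The vertices and edges of $\Delta$ are called \emph{corners} and \emph{sides}.
A corner can be the slope of many perfect matchings,
and we have to choose one of them suitably.

\begin{lmm} \label{lm:rays}
For each corner $c$, there are a closed path $\gamma_c$ in $Q$
and a height function $h_c$ of slope $c$ with the following properties:
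\begin{itemize}
 \item The class of $\gamma_c$ in $M$ vanishes at $c$
  and is positive on $\Delta \setminus \{ c \}$.
 \item From every vertex of $\Qhat$ there is an infinite path
  on which $h_c$ is constant,
  and whose image in $Q$ eventually repeats $\gamma_c$.
\end{itemize}
\end{lmm}

\begin{proof}
Take $m \in M$ vanishing at $c$ and positive on the rest of $\Delta$.
By Lemma \ref{lm:normal}, it is a sum of classes of closed paths.
Each of these is non-negative on $\Delta$ and vanishes at $c$.
If one of them vanishes nowhere else on $\Delta$, take it as $\gamma_c$.
Otherwise, each of the two sides through $c$
is the zero locus of one of them.
These two paths have independent homology classes,
so they share a vertex, and we take their concatenation.

Let $x_c \in \Vhat$ be a lift of a vertex on $\gamma_c$, and put
$$
 h_c(x) = \min \{ m(c) \mid m \in M,
  \text{ there is a path from } x \text{ to } x_c + m \}.
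$$
This set is non-empty since $Q$ is strongly connected.
It is bounded below by $\chi_D(x - x_c)$ for any $D$ of slope $c$.
It is clear from the definition that $h_c$ is a height function of slope $c$,
and the bound gives $h_c(x_c) = 0$.
Hence $h_c$ is constant on a path attaining the minimum.
It remains constant if we continue this path by repeating $\gamma_c$.
\end{proof}

We fix these choices and write $D_c$ for the perfect matching of $h_c$.
The image in $\Qtilde$ of a path as in Lemma \ref{lm:rays}
will be called a \emph{$c$-ray}.
It goes to infinity in a direction lying in the interior
of the inner normal cone of $\Delta$ at $c$.
These directions are distinct for distinct corners,
and have the same cyclic order as the corners.
For corners $c \ne c'$, the function $g = h_c - h_{c'}$ descends to $\Qtilde$.
It does not increase along $c$-rays and does not decrease along $c'$-rays.
Hence
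\begin{equation} \label{eq:disjoint}
 g(x) < g(y) \ \Longrightarrow \
 \text{a $c$-ray from $x$ and a $c'$-ray from $y$ are disjoint.}
\end{equation}

\begin{lmm} \label{lm:corner}
The following hold:
\begin{enumerate}
 \item For $x, y \in \Vhat$, the corners $c$ with $h_c(x) > h_c(y)$
  are consecutive in the cyclic order.
 \item If corners $c, c', c''$ are in counterclockwise order,
  then every trivalent node for $(D_c, D_{c'}, D_{c''})$ is positive.
 \item For corners $c$ and $c'$, there is no contractible cycle
  in $D_c \ominus D_{c'}$.
\end{enumerate}
\end{lmm}

\begin{proof}
If (1) fails, there are corners $c_1, \dots, c_4$ in cyclic order
such that $h_{c_i}(x) > h_{c_i}(y)$ holds exactly for odd $i$.
By \eqref{eq:disjoint}, the union of a $c_1$-ray and a $c_3$-ray from $y$
is disjoint from the union of a $c_2$-ray and a $c_4$-ray from $x$.
This is impossible in the plane, since their directions interlace.

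For (2), lift the node to $\bR^2$ and let $e, e', e''$ be the three edges.
The part of the small cycle from $s(e)$ to $s(e')$ contains $e$ but not $e'$,
so that $h_c - h_{c'}$ increases by one along it.
The same applies to the other two pairs.
Hence a $c$-ray from $s(e)$, a $c'$-ray from $s(e')$
and a $c''$-ray from $s(e'')$ are pairwise disjoint.
Join the node to their starting points
inside the $2$-cell of $\Qtilde$ containing it.
The three resulting curves meet only at the node,
so that their cyclic order there is their cyclic order at infinity.

For (3), lift such a cycle to $\bR^2$.
The arrows crossing it point alternately inward and outward.
Hence all the outward arrows lie in one of the two matchings, say $D_c$.
Then a $c$-ray starting inside the cycle cannot leave it, a contradiction.
\end{proof}

\section{Superharmonic functions on triangulations} \label{sc:harmonic}

Let $\scS$ be a subdivision of $\Delta$,
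and let $\Sigma$ be a unimodular triangulation refining it.
The vertex set of $\Sigma$ is $P$, and its edges are called \emph{segments}.
By a \emph{skeleton} we mean one of the following graphs made of segments:
a side of $\Delta$, the $1$-skeleton of $\scS$, or the $1$-skeleton of $\Sigma$.

\begin{dfn} \label{df:extension}
An \emph{extension} is a family $(f_x)_{x \in \Vhat}$
of functions $P \to \bZ$ such that
\begin{enumerate}
 \item $f_{x+m} = f_x + m$ for $m \in M$,
  and $f_x(c) = h_c(x)$ for every corner $c$;
 \item for any $x, y \in \Vhat$ and any skeleton,
  every connected component of the subgraph of the skeleton
  induced on $\{ f_x > f_y \}$ contains a corner.
\end{enumerate}
\end{dfn}

\begin{prp} \label{pr:extension}
An extension exists for any $\scS$ and $\Sigma$.
\end{prp}

\begin{proof}
Let $p \in P$ be a point other than a corner.
Since the cells are convex, $p$ lies in the convex hull of its neighbors
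in the smallest skeleton containing it.
Choose weights $\mu_p(q) \ge 0$ on these neighbors
with $\sum_q \mu_p(q) = 1$ and $\sum_q \mu_p(q) q = p$.
Call $f : P \to \bZ$ \emph{superharmonic} if
$$
 f(p) \ge \mu_p(f) := \sum_q \mu_p(q) f(q)
$$
for every such $p$.
This condition is preserved by adding elements of $M$
and by taking pointwise minima.
A superharmonic function attains its minimum at a corner,
as one sees by considering an extreme point
of the convex hull of its minimum points.

There is a superharmonic function with the values $h_c(x)$ at the corners,
for instance the one equal to $\max_c h_c(x)$ elsewhere.
Hence there is a least such function $f_x$, and condition (1) holds.

Suppose that a component $K$ as in (2) contains no corner.
Let $g$ be equal to $f_y$ on $K$ and to $f_x$ elsewhere,
so that $g \le f_x$ and $g \ne f_x$.
If $p \notin K$ is not a corner, then
$\mu_p(g) \le \mu_p(f_x) \le f_x(p) = g(p)$.
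If $p \in K$, then any $q$ with $\mu_p(q) > 0$
is a neighbor of $p$ in the given skeleton.
So either $q \in K$ or $f_x(q) \le f_y(q)$,
and $g(q) \le f_y(q)$ in both cases.
Hence $\mu_p(g) \le \mu_p(f_y) \le f_y(p) = g(p)$.
Thus $g$ is superharmonic, which contradicts the minimality of $f_x$.
\end{proof}

Let $(f_x)$ be any extension.
If there is an arrow from $x$ to $y$, then $\{ f_x > f_y \}$
contains no corner and hence is empty.
Therefore $x \mapsto f_x(p)$ is a height function of slope $p$
for each $p \in P$.
Let $D_p$ be its perfect matching.
For an edge $e$ and a lift $x$ of $s(e)$, put
$$
 K_e = \{ p \in P \mid e \in D_p \} = \{ f_{x+e} > f_x \}.
$$
The sets $K_e$ for the edges at a given node form a partition of $P$.

For $K \subset P$, call a segment \emph{mixed}
if exactly one of its ends is in $K$.
Each triangle has zero or two mixed segments,
and in the latter case we join their midpoints.
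This gives a compact curve $\partial K \subset \Delta$
whose end points lie on $\partial \Delta$.

\begin{lmm} \label{lm:arc}
Let $K = \{ f_x > f_y \}$.
Each side of $\Delta$ contains at most one mixed segment.
If $K \ne \emptyset, P$, then $\partial K$ is a single arc.
The full subcomplex of $\Sigma$ on $K$ is empty or contractible.
\end{lmm}

\begin{proof}
Condition (2) applies both to $K$ and to
$P \setminus K = \{ f_{y+\omega} > f_x \}$.
Two mixed segments on a side, or a closed component of $\partial K$,
would enclose a component of one of these sets containing no corner.
So neither occurs.
By Lemma \ref{lm:corner}(1), there are then at most two mixed segments
on $\partial \Delta$, and $\partial K$ is empty or an arc.
Such an arc cuts $\Delta$ into two discs,
one of which deformation retracts onto the full subcomplex on $K$.
\end{proof}

\section{Crepant models as moduli spaces} \label{sc:models}

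We keep an extension $(f_x)$, and put
$Z_\tau = \bigcup_{p \in \tau \cap P} D_p$
for a cell $\tau$ of $\scS$ or $\Sigma$.

\begin{lmm} \label{lm:positive}
Let $\tau$ be a two-dimensional cell of $\scS$ or $\Sigma$,
and let $p, q, r$ be lattice points in counterclockwise order on its boundary.
Then every trivalent node for $(D_p, D_q, D_r)$ is positive.
\end{lmm}

\begin{proof}
Let $e, e', e''$ be the three edges at such a node.
There are paths in the $1$-skeleton of $\scS$ or $\Sigma$ respectively
which join $p, q, r$ to corners $c, c', c''$
within $K_e, K_{e'}, K_{e''}$.
They are pairwise disjoint and avoid the interior of $\tau$.
Hence $c, c', c''$ are in counterclockwise order,
and Lemma \ref{lm:corner}(2) applies.
\end{proof}

\begin{lmm} \label{lm:connected}
For every triangle $\sigma$ of $\Sigma$,
the quiver $Q \setminus Z_\sigma$ is connected.
For every segment $pq$, the set $C_{pq} = D_p \ominus D_q$
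is a single non-contractible cycle.
\end{lmm}

\begin{proof}
Let $p, q, r$ be the vertices of $\sigma$ in counterclockwise order.
By Lemmas \ref{lm:area} and \ref{lm:positive},
$Z_\sigma$ has exactly two trivalent nodes, and both are positive.
Label an edge $e \in Z_\sigma$ by $K_e \cap \{ p, q, r \}$.
If we leave a trivalent node by the edge labeled $\{ p \}$,
the labels alternate between $\{ p \}$ and $\{ q, r \}$
until we reach a trivalent node by an edge labeled $\{ p \}$.
This node has the opposite color.
The same holds for $q$ and $r$,
so the two trivalent nodes are joined by three paths.
As their cyclic orders at the two nodes agree,
a regular neighborhood of their union $\delta$ has one boundary circle.
Hence $T \setminus \delta$ is a disc.
The other components of $Z_\sigma$ lie in this disc,
and are isolated edges or contractible cycles.
Such a cycle lies in the symmetric difference
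of two of $D_p$, $D_q$ and $D_r$.
Moreover, $C_{pq}$ consists of one non-contractible cycle in $\delta$
and some of these components.

It remains to exclude a contractible cycle $C \subset C_{pq}$
for any segment $pq$.
Choose an edge $e \in C$, so that the arc $\partial K_e$ meets $pq$.
Let $pqr$ be a triangle containing $pq$.
We have just seen that $C$ is a component of $Z_{pqr}$,
so $D_r$ agrees on $C$ with $D_p$ or $D_q$.
Hence $C \subset C_{p'q'}$,
where $p'q'$ is the other segment of this triangle met by $\partial K_e$.
By following $\partial K_e$ to its end,
we may assume that $pq$ lies on a side $[c, c']$,
with $c, p, q, c'$ in this order.
For each edge $e' \in C$, the segment $pq$ is mixed for $K_{e'}$,
and it is the only such segment on this side by Lemma \ref{lm:arc}.
Thus $C \subset D_c \ominus D_{c'}$,
which contradicts Lemma \ref{lm:corner}(3).
\end{proof}

\begin{lmm} \label{lm:faces}
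Let $\tau$ be a cell of $\scS$, and let $D \subset Z_\tau$
be a perfect matching.
Then $n_D \in \tau$.
If $n_D$ lies in a face $\tau'$ of $\tau$, then $D \subset Z_{\tau'}$.
\end{lmm}

\begin{proof}
Let $\tau$ be two-dimensional.
We prove the assertions for $\tau$ and its faces.
By Definition \ref{df:extension}(2), every edge of $Z_\tau$
lies in $D_r$ for some lattice point $r$ on the boundary of $\tau$.

\emph{Step 1.}
Let $pq$ be a counterclockwise segment on a side $\tau'$ of $\tau$.
By Lemma \ref{lm:positive},
all trivalent nodes for $(D_p, D_q, D)$ are positive.
Lemma \ref{lm:area} gives $\det(q - p, n_D - p) \ge 0$
for all such $pq$, so that $n_D \in \tau$.
It also shows that $n_D \in \tau'$ if and only if
every edge of $D$ which touches $C_{pq}$ belongs to $C_{pq}$.
This condition holds for $D_r$ with $r \in \tau'$,
and hence for every perfect matching in $Z_{\tau'}$.
This proves the first assertion for $\tau$ and its sides,
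and it is trivial for vertices.

\emph{Step 2.}
Let $c$ be a vertex of $\tau$.
We show that there is no contractible cycle $C \subset Z_\tau$
such that $D' = D_c \ominus C$ is a perfect matching.
Suppose that there is one, so that $n_{D'} = c$.
List the lattice points on the boundary of $\tau$ counterclockwise
as $c = p_0, p_1, \dots$,
and take the least $j$ such that $D_{p_j}$ contains an edge of $C \setminus D_c$.
Let $0 < i \le j$.
A trivalent node for $(D_c, D_{p_i}, D')$ lies on $C$,
and its edge in $D'$ belongs to $D_{p_l}$ for some $l > i$.
It is therefore positive,
and Lemma \ref{lm:area} shows that there are no such nodes.
So $D_{p_i}$ restricts to one of the two perfect matchings of $C$.
By the choice of $j$, we obtain $C \subset C_{p_{j-1} p_j}$,
which contradicts Lemma \ref{lm:connected}.

\emph{Step 3.}
For a component $C$ of $D \ominus D_c$,
write the slope of $D_c \ominus C$ as $c + u_C$.
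Then $c + u_C \in \tau$ by Step 1,
$u_C \ne 0$ by Step 2 and \eqref{eq:rotation},
and $\sum_C u_C = n_D - c$.
If $n_D = c$, then there is no such component since $c$ is a vertex,
and $D = D_c$.

Finally, let $n_D$ lie on a side $\tau' = [c, c']$.
By Step 1, a component $C$ of $D \ominus D_c$ is either
one of the cycles $C_{pq}$ with $pq \subset \tau'$,
or disjoint from all of them.
In the latter case $u_C$ is parallel to $\tau'$ by \eqref{eq:rotation},
and $D_{c'}$ agrees with $D_c$ on $C$.
Then $D_{c'} \ominus C \subset Z_\tau$ has slope $c' + u_C$.
This is impossible, because $c + u_C$ and $c' + u_C$
cannot both lie in $\tau$.
Hence $D \subset Z_{\tau'}$.
\end{proof}

We now drop the assumption on $\dim \Delta$.

\begin{prp} \label{pr:family}
Let $\Sigma$ be a unimodular triangulation
refining a subdivision $\scS$ of $\Delta$.
There are height functions $x \mapsto f_x(p)$ of slope $p$ for $p \in P$,
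with perfect matchings $D_p$, such that
\begin{enumerate}
 \item the full subcomplex of $\Sigma$ on $\{ f_x > f_y \}$
  is empty or contractible for all $x$ and $y$,
 \item $Q \setminus Z_\sigma$ is connected
  for every simplex $\sigma$ of $\Sigma$, and
 \item the assertions of Lemma \ref{lm:faces} hold.
\end{enumerate}
\end{prp}

\begin{proof}
This has been proved if $\dim \Delta = 2$, and is trivial if $\Delta$ is a point.
Let $\Delta$ be an interval with lattice points $p_0, \dots, p_k$ in this order,
and take perfect matchings $D$ and $D'$ of slopes $p_0$ and $p_k$.
After changing $D'$ along the contractible components of $D \ominus D'$,
we may assume that there are none.
Changing $D$ along a remaining component moves its slope by a primitive vector,
which must be $p_1 - p_0$.
So there are $k$ components $C_1, \dots, C_k$, all of the same class.
Put $D_{p_j} = D \ominus (C_1 \cup \dots \cup C_j)$ and
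$f_x(p) = \chi_{D_p}(x)$.
Each $Z_\tau$ is the disjoint union of isolated edges
and the cycles $C_j$ with $p_{j-1} p_j \subset \tau$, which gives (2) and (3).
The increment of $f_x - f_y$ from $p_{j-1}$ to $p_j$ is
the signed number of lifts of $C_j$ separating $x$ from $y$ in $\bR^2$.
The lifts of all the $C_j$ are disjoint lines with the same direction.
Hence $f_x - f_y$ is monotone, and (1) follows.
\end{proof}

\begin{prp} \label{pr:quotient}
The variety $Y_\scS$ is a good quotient of the open subset
$\scU = \bigcup_{\tau \in \scS} \scV_{Z_\tau}$ of $\scV$ by $\scG$.
If $\scS = \Sigma$, then $Y_\Sigma = \scU/\scG$ is an open subscheme of $\Mind$.
\end{prp}

\begin{proof}
We count the empty set as a face of every cell, with $Z_\emptyset = \emptyset$.
By \eqref{eq:VZ} and Proposition \ref{pr:family}(3),
$\scV_{Z_\tau} /\!\!/ \scG$ is the affine chart $Y_\tau$ of $Y_\scS$.
Let $\tau'$ be a face of $\tau$, cut out by $m \in M$ with $m|_\tau \ge 0$.
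Since $Z(\Psi)$ is a union of perfect matchings,
the monomial $m$ is non-zero at $\Psi \in \scV_{Z_\tau}$
if and only if $m(n_D) = 0$ for all $D \subset Z(\Psi)$.
By Proposition \ref{pr:family}(3), this means $Z(\Psi) \subset Z_{\tau'}$.
So the preimage of $Y_{\tau'}$ in $\scV_{Z_\tau}$ is $\scV_{Z_{\tau'}}$.
The same property shows that
$\scV_{Z_{\tau_1}} \cap \scV_{Z_{\tau_2}} = \scV_{Z_{\tau_1 \cap \tau_2}}$
for any two cells.
Hence the quotient maps glue to a morphism $\scU \to Y_\scS$
under which the preimage of $Y_\tau$ is $\scV_{Z_\tau}$,
and this is a good quotient.
If $\scS = \Sigma$, then $\scU$ consists of indecomposable representations
by Proposition \ref{pr:family}(2), and Proposition \ref{pr:smooth} applies.
\end{proof}

\section{Convex functions and stability parameters} \label{sc:convex}

In this section, we show that every projective crepant model
is one of the $X_\theta$.
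Assume for the moment that $\dim \Delta = 2$,
and let $\varphi$ be a convex function whose domains of linearity
are the triangles of a unimodular triangulation $\Sigma$.
Let $\varphi_\sigma$ be the affine function
which agrees with $\varphi$ on a triangle $\sigma$,
and write its linear part as $\det(u_\sigma, -)$ with $u_\sigma \in \bR^2$.
An oriented interior segment $\ep = (p, q)$
has a triangle $\ep^L$ on its left and a triangle $\ep^R$ on its right.
Convexity gives
\begin{equation} \label{eq:length}
 u_{\ep^L} - u_{\ep^R} = \ell_\ep (q - p)
\end{equation}
for a number $\ell_\ep > 0$ independent of the orientation.
In particular, $\sum_q \ell_{(p,q)} (q - p) = 0$
at every interior lattice point $p$.

Put $df(\ep) = f(q) - f(p)$.
Choose real numbers $\xi(\ep)$ which change sign with the orientation of $\ep$,
and define the \emph{energy} of $f : P \to \bZ$ by
$$
 \En(f) = \frac{1}{2} \sum_\ep \ell_\ep \big( df(\ep) - \xi(\ep) \big)^2,
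$$
where each interior segment is counted once.
By taking $\xi$ outside countably many hyperplanes, we may assume that
distinct functions with the same values on $\partial \Delta$
have distinct energies.
Take an extension for $\scS = \Sigma$, and replace each of its members
by the function $f_x$ of least energy with the same values on $\partial \Delta$.

\begin{lmm} \label{lm:energy}
The family $(f_x)$ is again an extension.
\end{lmm}

\begin{proof}
For $m \in M$, the difference $\En(f + m) - \En(f)$ depends only on
the values of $f$ on $\partial \Delta$,
because $\sum_q \ell_{(p,q)} (q - p) = 0$.
This gives condition (1).
For (2), it suffices to show that every component $K$ of $\{ f_x > f_y \}$
in the $1$-skeleton of $\Sigma$ meets $\partial \Delta$.
If it does not, exchange the values of $f_x$ and $f_y$ on $K$.
On a segment $\ep$ entering $K$, the two new differences
lie between $df_y(\ep)$ and $df_x(\ep)$ and have the same sum as these.
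So the sum of the two energies does not increase.
This contradicts the uniqueness of the minimizers.
\end{proof}

In the rest of the construction, $D_p$ and $K_e$ refer to this extension,
and nodes and edges are taken in $\bR^2$.
Note that $df_x$ depends only on the image of $x$ in $\Qtilde$.
Let $\Pi_x$ be the set of real functions $\rho$
on the set of triangles of $\Sigma$ such that
$$
 \rho(\ep^L) - \rho(\ep^R) \le \beta_x(\ep)
  := \ell_\ep \big( df_x(\ep) - \xi(\ep) + \tfrac{1}{2} \big)
$$
for every oriented interior segment $\ep$.
It is closed under pointwise maxima and under adding constants,
and $\Pi_{x+m} = \Pi_x + \bar m \cdot u$ by \eqref{eq:length},
where $u$ denotes the map $\sigma \mapsto u_\sigma$.
The inequality for the reverse of $\ep$ reads
$\rho(\ep^L) - \rho(\ep^R) \ge \beta_x(\ep) - \ell_\ep$.
Hence for $\rho \in \Pi_y$ and $\rho' \in \Pi_x$,
\begin{equation} \label{eq:monotone}
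 df_y(\ep) > df_x(\ep) \ \Longrightarrow \
 (\rho - \rho')(\ep^L) \ge (\rho - \rho')(\ep^R).
\end{equation}
For a node $n$ of valency $d$, lift its small cycle to a path
with arrows $e_i : x_i \to x_{i+1}$ in $\Qhat$, where $x_{i+d} = x_i + \omega$.
Put $\Pi_n = \bigcap_i \Pi_{x_i}$ and $\beta_n = \min_i \beta_{x_i}$.

\begin{lmm} \label{lm:nonempty}
The set $\Pi_n$ is non-empty.
\end{lmm}

\begin{proof}
A system of inequalities $\rho(\ep^L) - \rho(\ep^R) \le \beta_n(\ep)$
is solvable if the sum of $\beta_n$ over every simple directed cycle
in the dual graph of $\Sigma$ is non-negative.
For $\ep = (p, q)$, the numbers $df_{x_i}(\ep)$
take at most two consecutive values.
The least value is attained when $q \in K_{e_i}$,
and also when $p \in K_{e_{i-1}}$.
The first remark settles the cycles of length two.
Any other simple cycle corresponds to all the segments entering,
or all the segments leaving, a set $K$ of interior lattice points.

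In the entering case, let $g_i$ be equal to $f_{x_{i+1}}$ on $K$
and to $f_{x_i}$ elsewhere, so that
$$
 \sum_{i=0}^{d-1} \big( \En(g_i) - \En(f_{x_i}) \big) \ge 0.
$$
A segment with both ends or neither end in $K$ contributes zero to this sum.
A segment $\ep = (p, q)$ entering $K$ contributes only
for the index $i$ with $q \in K_{e_i}$,
and its contribution is $\beta_{x_i}(\ep) = \beta_n(\ep)$.
In the leaving case, use $f_{x_{i-1}}$ in place of $f_{x_{i+1}}$.
\end{proof}

\begin{lmm} \label{lm:potential}
There are $\rho_n \in \Pi_n$ with $\rho_{n+z} = \rho_n + z \cdot u$
for $z \in \bZ^2$, which have the following property:
if an edge $e$ has the black end $b$ and the white end $w$,
then $\rho_w - \rho_b$ attains its maximum
at every triangle having a vertex in $K_e$.
\end{lmm}

\begin{proof}
Let $S_e$ be the set of triangles crossed by $\partial K_e$,
and $I_e$ the set of triangles whose vertices are all in $K_e$.
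For a node $n$, let $S_n$ be the union of $S_e$ over the edges at $n$.
Its complement is the disjoint union of the corresponding $I_e$.
We use two observations.
\begin{itemize}
 \item[(a)] Two elements of $\Pi_{s(e)} \cap \Pi_{t(e)}$
  differ by a constant on $S_e$.
  This follows from \eqref{eq:monotone}, since $\partial K_e$ is connected.
 \item[(b)] Let $e$ be an edge at $n$, and $x$ a vertex on the small cycle of $n$.
  If $\rho \in \Pi_n$ and $\rho' \in \Pi_x$ agree on $S_e$,
  then replacing $\rho$ by $\rho'$ on $I_e$ gives an element of $\Pi_n$.
  Indeed, $\beta_n = \beta_x$ on segments with both ends in $K_e$,
  and the triangles adjacent to $I_e$ lie in $I_e \cup S_e$.
\end{itemize}
We make the choices for one node in each $\bZ^2$-orbit and translate them.
For a black node $b$, take any element of $\Pi_b$.
If $S_b \ne \emptyset$, replace it by the largest element of $\Pi_b$
with the same values on $S_b$.
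Call the result $\rho_b$.
For a white node $w$, take any element of $\Pi_w$.
By (a) and (b), we can modify it on each $I_e$ to obtain $\rho_w \in \Pi_w$
such that $\rho_w - \rho_b$ is constant on $S_e \cup I_e$
for every edge $e$ at $w$, where $b$ is the other end of $e$.

Now fix an edge $e$. We may assume $K_e \ne \emptyset, P$.
Add a constant to $\rho_w$ to obtain $\rho'$ with $\rho' = \rho_b$
on $S_e \cup I_e$.
We have to show $\rho' \le \rho_b$.
Number the small cycle of $b$ so that $e = e_0$.
Then $\rho' \in \Pi_{x_1}$.

A triangle $\sigma \in S_b \setminus S_e$ has vertices in both
$$
 K = K_{e_1} \cup \dots \cup K_{e_j} = \{ f_{x_{j+1}} > f_{x_1} \}
 \quad \text{and} \quad
 K' = K_{e_{j+1}} \cup \dots \cup K_{e_{d-1}}
$$
for some $j$.
By Lemma \ref{lm:arc}, the sets $K_e$, $K$ and $K'$ divide
the lattice points of $\partial \Delta$ into three intervals.
Each of them contains a corner,
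so they are in counterclockwise order by Lemma \ref{lm:corner}(2).
Follow the arc $\partial K$ from its end between $K_e$ and $K$.
Then $K$ is on the right, so that each segment $\ep$ entering $K$
is crossed from $\ep^R$ to $\ep^L$.
By \eqref{eq:monotone} for $y = x_{j+1}$ and $x = x_1$,
the function $\rho_b - \rho'$ does not decrease along the way.
The first triangle is in $S_e$, and hence $\rho'(\sigma) \le \rho_b(\sigma)$.

Thus $\max(\rho_b, \rho') \in \Pi_{x_1}$ agrees with $\rho_b$ on $S_b$.
It lies in $\Pi_b$ by (b),
and the maximality of $\rho_b$ gives $\rho' \le \rho_b$.
\end{proof}

\begin{prp} \label{pr:projective}
Let $\Delta$ be of any dimension.
Every projective crepant model $Y$ of $X$
is isomorphic to $X_\theta$ for some $\theta$.
If $Y$ is smooth, then $\theta$ can be taken to be generic.
\end{prp}

\begin{proof}
Every $p \in P$ is a slope by Proposition \ref{pr:family},
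so we can define $F : \bR^E \to \bR^P$ by
$F(\kappa)(p) = \min \{ \kappa(D) \mid n_D = p \}$.
We claim that the image of $F$ contains $\varphi|_P$
for every convex function $\varphi$ on $\Delta$.
It is enough to show this up to a constant,
since we can add a constant to $\kappa$ on the edges at one node.

First let $\Delta$ and $\varphi$ be as at the beginning of this section.
The function $\rho_w - \rho_b$ attached to an edge in $\bR^2$
depends only on its image $e \in E$.
Call it $\rho_e$, and put
$$
 \kappa(e) = \max_\sigma \rho_e(\sigma), \qquad
 a_\sigma(D) = \sum_{e \in D} \rho_e(\sigma).
$$
Then $\kappa(D) \ge a_\sigma(D)$,
with equality if $D = D_p$ and $p \in \sigma$ by Lemma \ref{lm:potential}.
If $D - D'$ has class $z$, then summation along lifts of its cycles gives
$$
 a_\sigma(D) - a_\sigma(D') = z \cdot u_\sigma = \det(u_\sigma, Jz)
  = \varphi_\sigma(n_D) - \varphi_\sigma(n_{D'})
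$$
by \eqref{eq:rotation}.
So $a_\sigma(D) = \varphi_\sigma(n_D) + k_\sigma$ for a constant $k_\sigma$.
Since $k_\sigma = \kappa(D_p) - \varphi(p)$ for every vertex $p$ of $\sigma$,
all the $k_\sigma$ are equal to one constant $k$.
As $\varphi = \max_\sigma \varphi_\sigma$,
we obtain $F(\kappa) = \varphi|_P + k$.

For $\dim \Delta = 2$, the restrictions of these functions are dense
among the restrictions to $P$ of all convex functions.
Indeed, one can add a small strictly convex function and then perturb generically.
The map $F$ is linear and rational on the cones of a finite rational fan,
so its image is closed, and the claim follows.
For $\dim \Delta = 1$, use the notation in the proof of
Proposition \ref{pr:family}.
It suffices to choose $\kappa$ so that changing $D$ along $C_j$
increases its weight by $\varphi(p_j) - \varphi(p_{j-1})$,
and so that $\kappa$ is large outside $D \cup D'$.
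The case of a point is trivial.

By Lemma \ref{lm:toric}, $Y = Y_\scS$, where $\scS$ is given by
the domains of linearity of a rational convex function $\varphi$.
There is a rational $\kappa$ with $F(\kappa) = \varphi|_P$,
and then $\varphi_\kappa = \varphi$.
After clearing denominators,
Proposition \ref{pr:git} gives $Y = X_{\partial \kappa}$.
If $\scS$ is a unimodular triangulation, then
a small perturbation of $\kappa$ does not change the subdivision.
So we may assume that the sum of $\partial \kappa$ over
every non-empty proper subset of $V$ is non-zero.
\end{proof}

\section{Tautological bundles on crepant resolutions} \label{sc:tilting}

Let $Y = Y_\Sigma \subset \Mind$ be as in Proposition \ref{pr:quotient},
and let $Y^p$ be the toric divisor corresponding to $p \in P$.
For $x \in \Vhat$, put
$$
 \scL_x = \scO_Y \Big( \sum_{p \in P} f_x(p) Y^p \Big).
$$
Multiplication by the character $m$ identifies $\scL_{x+m}$ with $\scL_x$,
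so that we have a line bundle $\scL_v$ for each $v \in V$.
The inclusions $\scL_x \subset \scL_{x+e}$ make $(\scL_v)_{v \in V}$
a family of representations of $\Gamma$,
in which $e$ vanishes exactly on the divisors $Y^p$ with $e \in D_p$.
Its classifying morphism sends the chart $Y_\sigma$ to $U_{Z_\sigma}$
and is the identity on $\bT$.
Hence this is the universal family,
and $\scE = \bigoplus_v \scL_v$ is the tautological bundle.
Recall that $\scE$ is a \emph{tilting bundle} if $\Ext^i(\scE, \scE) = 0$
for $i > 0$ and $\scE$ generates the derived category of quasi-coherent sheaves.

The next lemma is a local form of the dimension argument of
Bridgeland, King and Reid \cite{BKR}.

\begin{lmm} \label{lm:isolated}
For every closed point $y \in Y$, there is a bounded complex
of direct sums of the $\scL_v$ whose support has $y$ as an isolated point.
\end{lmm}

\begin{proof}
For representations $\Psi$ and $\Psi'$, consider
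\begin{multline*}
 \bigoplus_v \Hom(\Psi_v, \Psi'_v)
 \xrightarrow{d_0} \bigoplus_e \Hom(\Psi_{s(e)}, \Psi'_{t(e)}) \\
 \xrightarrow{d_1} \bigoplus_e \Hom(\Psi_{t(e)}, \Psi'_{s(e)})
 \xrightarrow{d_2} \bigoplus_v \Hom(\Psi_v, \Psi'_v).
\end{multline*}
Here $d_0(g)_e = \psi'(e) g_{s(e)} - g_{t(e)} \psi(e)$ and
$d_2(\nu)_v = \sum_{t(e) = v} \psi'(e) \nu_e - \sum_{s(e) = v} \nu_e \psi(e)$,
and $d_1(\lambda)_e$ is the upper right entry of
$\mathsf{p}_+(e) - \mathsf{p}_-(e)$ when each arrow $a$ acts by
$\left( \begin{smallmatrix} \psi'(a) & \lambda_a \\ 0 & \psi(a)
\end{smallmatrix} \right)$.
This is a complex, where $d_2 d_1 = 0$ comes from the identity
$\sum_e [e, \mathsf{p}_+(e) - \mathsf{p}_-(e)] = 0$ in the path algebra of $Q$.
Its cohomology groups in degrees $0$, $1$ and $3$ are
$\Hom(\Psi, \Psi')$, $\Ext^1(\Psi, \Psi')$ and $\Hom(\Psi', \Psi)^\vee$.

Let $U = U_Z$ be a chart of $Y$ containing $y$,
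and let $\Psi$ and $\Psi'$ be distinct points of $U$.
The arrows of the connected quiver $Q \setminus Z$ are invertible in both,
so a non-zero homomorphism in either direction would be an isomorphism.
Hence $d_0$ is injective and $d_2$ is surjective.
Away from the diagonal of $U \times U$, the complex therefore reduces
to a morphism $\operatorname{coker} d_0 \to \ker d_2$
between vector bundles of the same rank.
The locus where this is not an isomorphism
is the locus where $\Ext^1(\Psi, \Psi') \ne 0$,
and it is empty or has dimension at least five.

The sum of one small cycle at each vertex is a central element of $\bC\Gamma$,
which we also denote by $\omega$.
If it acts on $\Psi$ and $\Psi'$ by different scalars,
then any extension of $\Psi$ by $\Psi'$ splits.
Suppose that it acts by the same non-zero scalar.
Then it acts on an extension by this scalar, since $\Hom(\Psi, \Psi') = 0$.
Dividing each arrow $a$ by $\psi(a)$, we obtain a local system on $T$
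which is an extension of two distinct local systems of rank one.
It splits because $\pi_1(T)$ is abelian.
So the above locus is contained in
$\{ \omega = 0 \} \times \{ \omega = 0 \}$, which has dimension four,
and it must be empty.
Now fix $\Psi$ at $y$, and take the universal family on $Y$ as $\Psi'$.
The resulting complex is exact on $U \setminus \{ y \}$, and is not exact at $y$.
\end{proof}

For the definition of a consistent dimer model, see \cite{IU15}.
We only need the following fact \cite[Theorem 1.4]{IU15}:
if $G$ is consistent and $\theta$ is generic,
then the tautological bundle $\scE'$ on $\scM_\theta$ is a tilting bundle,
and the natural map $\bC\Gamma \to \End \scE'$ is an isomorphism.

\begin{prp} \label{pr:tilting}
The bundle $\scE$ is a tilting bundle, and
$D^b \coh Y \cong D^b \module \End \scE$.
If $G$ is consistent, then the natural map
$\bC\Gamma \to \End \scE$ is an isomorphism.
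\end{prp}

\begin{proof}
By \cite[Theorem 9.1.3]{CLS}, the part of $\Ext^i(\scL_x, \scL_y)$
of weight $m$ is the reduced cohomology in degree $i - 1$
of the full subcomplex of $\Sigma$ on $\{ f_x > f_{y+m} \}$.
It vanishes for $i > 0$ by Proposition \ref{pr:family}(1).

Let $\scF$ be a bounded above complex with coherent cohomology
such that $\RHom(\scE, \scF) = 0$.
For each closed point $y$, the complex in Lemma \ref{lm:isolated}
has a non-zero direct summand $\scK$ supported at $y$.
Then $\RHom(\scK, \scF) = \scK_y^\vee \otimes^L \scF_y$ vanishes,
and $\scF_y = 0$ by Nakayama's lemma. Thus $\scF = 0$.
The algebra $R = \End \scE$ is finite over $\bC[X]$ since $Y \to X$ is proper.
So for any coherent sheaf $\scF'$, this argument applies to the cone of
$\RHom(\scE, \scF') \otimes^L_R \scE \to \scF'$,
and it follows that $\scE$ is a generator.
Then $\scE \boxtimes \scE^\vee$ is a generator on $Y \times Y$ \cite{BV},
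and the structure sheaf of the diagonal is a perfect complex.
Hence $R$ is perfect as a bimodule and has finite global dimension,
and the tilting equivalence restricts to the bounded derived categories.

Assume that $G$ is consistent, and take a generic $\theta$.
By Proposition \ref{pr:smooth}, the bundle $\scE'$ on $\scM_\theta$
is given in the same way as $\scE$
by height functions $x \mapsto f'_x(p)$ for $p \in P$.
Since $\bC\Gamma \to \End \scE'$ is surjective,
there is a path from $x$ to $y$ whenever $f'_x \le f'_y$.
Given a corner $c$ and any $x, y \in \Vhat$,
choose $m \in M$ such that $f'_x \le f'_{y+m}$, with equality at $c$.
The path from $x$ to $y + m$ shows that
$h_c(x) - f'_x(c) \le h_c(y) - f'_y(c)$
for any height function $h_c$ of slope $c$.
By symmetry this is an equality,
so there is only one perfect matching of slope $c$.

Therefore the two universal families agree over the union $X^\circ \subset X$
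of the orbits of codimension at most one,
over which both resolutions are isomorphisms.
By Grothendieck duality and the vanishing of higher extensions,
the $\bC[X]$-module $\End \scE'$ is isomorphic to its dual, and hence reflexive.
So the composition
$$
 \bC\Gamma \to \End \scE \hookrightarrow \End(\scE|_{X^\circ})
  = \End(\scE'|_{X^\circ}) = \End \scE'
$$
is an isomorphism, and so is its first map.
\end{proof}

Lemma \ref{lm:toric} and Propositions \ref{pr:git}, \ref{pr:quotient},
\ref{pr:projective} and \ref{pr:tilting} together give our main theorem.

\begin{thm} \label{th:main}
Let $G$ be any dimer model which has a perfect matching,
and let $X$ be the affine toric threefold defined by its polygon $\Delta$.
\begin{enumerate}
 \item For every generic $\theta$, the moduli space $\scM_\theta$
  is a projective crepant resolution of $X$,
  and every projective crepant resolution is obtained in this way.
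 \item Every crepant resolution $Y$ of $X$, projective or not,
  is a fine moduli space of indecomposable representations of $\Gamma$
  with dimension vector $(1, \dots, 1)$
  whose tautological bundle $\scE$ is a tilting bundle.
  If $G$ is consistent, then $\End \scE \cong \bC\Gamma$ and
  $D^b \coh Y \cong D^b \module \bC\Gamma$.
 \item Every crepant model of $X$ is a good quotient by $\scG$
  of an open subset of the main component $\scV$.
  The varieties $X_\theta$ for arbitrary $\theta$
  are exactly the projective crepant models.
\end{enumerate}
\end{thm}

For example, let $A \cong (\bZ/4\bZ)^2$ be the group of diagonal matrices
in $SL(3, \bC)$ whose fourth power is the identity.
Its McKay quiver comes from a consistent dimer model,
for which $\Vhat = \bZ^3$ and $\Delta$ is the triangle with corners
$c_1 = (4,0,0)$, $c_2 = (0,4,0)$, $c_3 = (0,0,4)$
and interior lattice points $p_1 = (2,1,1)$, $p_2 = (1,2,1)$, $p_3 = (1,1,2)$.
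With indices modulo three, join $p_{i+1}$ to $p_i$
and to all the lattice points of the side $[c_i, c_{i+1}]$.
This gives a unimodular triangulation $\Sigma$.
Since $c_i + 4 p_{i+1} = c_{i+1} + 4 p_i$,
a convex function defining $\Sigma$ would satisfy
$\varphi(c_i) + 4 \varphi(p_{i+1}) < \varphi(c_{i+1}) + 4 \varphi(p_i)$
for all $i$, and these three inequalities add up to $0 < 0$.
So $Y_\Sigma$ is not projective and is none of the $\scM_\theta$.
It is nevertheless a fine moduli space of representations of the McKay quiver.
Its tautological line bundles are given by the functions $f_x$
for $x = (x_1, x_2, x_3) \in \bZ^3$,
where $f_x$ is the least integer-valued function $f$ with $f(c_i) = x_i$
which is concave on each side and satisfies
$$
 3 f(p_i) \ge x_i + f(p_{i+1}) + f(p_{i+2}), \qquad i = 1, 2, 3.
$$

\end{document}
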